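\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\cI}{\mathcal{I}}
\renewcommand{\mid}{\,:\,}

\title{The Approximability of Optimal Matroid Partitioning Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximability of partitioning a set $E$ into independent sets $I_1,\dots,I_k$ of $k$ weighted matroids.
For minimizing $\sum_i\max_{e\in I_i}w_i(e)$, Kawase, Kimura, Makino, and Sumita gave an $\varepsilon k$-approximation algorithm and ruled out ratio $o(\log k)$.
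We close this exponential gap.
Ratio $\varepsilon k/\log k$ is achievable in polynomial time for every $\varepsilon>0$, and ratio $o(k/\log k)$ is not, unless the Exponential Time Hypothesis (ETH) fails.
Maximizing $\sum_i\min_{e\in I_i}w_i(e)$ has the same threshold under the randomized ETH.
For the makespan $\max_i\sum_{e\in I_i}w_i(e)$ with identical matroids and weights, we give a randomized PTAS for all linear strongly base orderable matroids.
These include laminar matroids, transversal matroids, and gammoids.
\end{abstract}

\section{Introduction}
An instance of the \emph{matroid partitioning problem} consists of matroids $(E,\cI_1),\dots,(E,\cI_k)$, and the goal is to split $E$ into sets $I_i\in\cI_i$~\cite{Edm65}.
Kawase, Kimura, Makino, and Sumita~\cite{KKMS} equipped each matroid with a weight function $w_i:E\to\mathbb{R}_+$.
They classified the nine objectives obtained by applying one of $\max$, $\min$, $\sum$ within each set and another across the sets.
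Among the minimization problems, seven are either polynomially solvable or NP-hard to approximate within any factor.
The other two have the objectives
\[
  \sum_{i=1}^k\max_{e\in I_i}w_i(e)\qquad\text{and}\qquad \max_{1\le i\le k}\sum_{e\in I_i}w_i(e),
\]
called the \emph{$(\sum,\max)$-value} and the \emph{$(\max,\sum)$-value}.
If the elements are jobs and the matroids are machines, these are the total memory and the makespan of a schedule.

The minimum $(\sum,\max)$-value problem is the main subject of~\cite{KKMS}.
When all matroids and all weights are identical, it is strongly NP-hard and has a PTAS.
In general it has an $\varepsilon k$-approximation algorithm, and ratio $o(\log k)$ is NP-hard to achieve.
The problem of maximizing the \emph{$(\sum,\min)$-value} $\sum_i\min_{e\in I_i}w_i(e)$ models total capacity.
It is equivalent to the former as an exact problem, but the equivalence does not preserve ratios, and its approximability is left undetermined in~\cite{KKMS}.

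For the minimum $(\max,\sum)$-value problem on identical machines, approximation schemes are known without constraints~\cite{HS87}, with a cardinality constraint~\cite{CJLZ16}, and with bag constraints, that is, a partition matroid with unit capacities~\cite{DW17,GJK19}.
For a general matroid, B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT26} recently obtained ratio $2-1/k$, building on the equitability theorem of Akrami, Liu, Raj, and V\'egh~\cite{ALRV26}.
We know of no earlier approximation scheme for laminar or transversal matroids.

\subsection*{Our results}
Our main result is that the approximation threshold of the minimum $(\sum,\max)$-value problem is $k/\log k$.
The upper and lower bounds are complementary.
Let $n=|E|$.
\begin{itemize}
\item For every $\varepsilon>0$ there is $c$ such that ratio $\varepsilon k/\log k$ is achievable in $O(n^c)$ time (Theorem~\ref{thm:alg}).
\item Under ETH, for every $c$ there is $\varepsilon>0$ such that ratio $\varepsilon k/\log k$ is not achievable in $O(n^c)$ time (Theorem~\ref{thm:hard}).
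\end{itemize}
The lower bound holds for partition matroids with a common $0/1$ weight function.
It also holds for a common transversal matroid with different weights.
Thus the PTAS of~\cite{KKMS} needs both of its hypotheses: dropping either one raises the best ratio from $1+\varepsilon$ to $k/\log k$.
We obtain the same threshold for the maximum $(\sum,\min)$-value problem (Theorems~\ref{thm:maxhard} and~\ref{thm:maxalg}).

To prove the lower bounds, we encode 3-SAT as the problem of finding a path with few labels in a series-parallel digraph.
The variables are divided into a constant number of blocks.
An extractor maps every assignment of a block to $O(\log k)$ labels, so that half of all labels are compatible with only a short list of assignments.
The path must then commit to a fingerprint of each block modulo each of many primes.
One of these primes separates all list entries, which forces a consistent satisfying assignment.
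The primes and fingerprints cost vertices but no labels, and this is what makes the bound tight in $k$.
No PCP theorem is needed.

Labeled paths and the related minimum monotone satisfying assignment problem are known to be hard to approximate within almost polynomial factors~\cite{DS04,HMS07}.
The use of dispersers to prove strong inapproximability for monotone circuits is due to Umans~\cite{Uma99}, and we follow that idea, with Zuckerman's extractors~\cite{Zuc07} and the fingerprints of Karp and Rabin~\cite{KR87}.
Our algorithms use the familiar device of dividing an instance into groups and searching exhaustively (see, e.g.,~\cite{Hal00}).

Our second result is a randomized PTAS for the minimum $(\max,\sum)$-value problem with linear strongly base orderable matroids (Theorem~\ref{thm:ptas}).
It allows any fixed number of machine types, each with its own matroid and weights.
Deciding which large jobs go together on a machine looks like the intersection of three matroids.
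We show that it suffices to meet constantly many \emph{totals} over groups of machines.
This can be done by the algebraic method of Camerini, Galbiati, and Maffioli~\cite{CGM92}, and a theorem of Davies and McDiarmid~\cite{DM76} then splits each group.
We do not obtain a PTAS for arbitrary matroids; the obstacle is described at the end of Section~\ref{sec:Ms}.
Table~\ref{table:results} summarizes the results.

\begin{table}[htb]
\caption{Approximation ratios in polynomial time (new results are in bold).}\label{table:results}
\centering\small
\begin{tabular}{llll}
\hline
problem & case & achievable & not achievable\\ \hline
min.\ $(\sum,\max)$ & general & $\varepsilon k$~\cite{KKMS} & $o(\log k)$ unless P=NP~\cite{KKMS}\\
 & general & \boldmath$\varepsilon k/\log k$ & {\boldmath$o(k/\log k)$} \textbf{under ETH}\\
max.\ $(\sum,\min)$ & general & \boldmath$\varepsilon k/\log k$ & {\boldmath$o(k/\log k)$} \textbf{under randomized ETH}\\
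min.\ $(\max,\sum)$ & identical & $2-1/k$~\cite{BLRT26} & FPTAS unless P=NP~\cite{GJ79}\\
 & identical gammoids & \textbf{randomized PTAS} & FPTAS unless P=NP~\cite{GJ79}\\
\hline
\end{tabular}
\end{table}

\subsection*{The organization of the paper}
Section~\ref{sec:prelim} fixes the model and states the known results that we use.
Sections~\ref{sec:sM} and~\ref{sec:sm} determine the thresholds for the $(\sum,\max)$ and $(\sum,\min)$ objectives.
Section~\ref{sec:Ms} presents the PTAS.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\dots,k\}$, and logarithms have base $2$.
A \emph{partition matroid} is given by disjoint classes with capacities.
A set is independent if it lies in the union of the classes and respects every capacity.
A \emph{transversal matroid} is given by a bipartite graph between elements and \emph{slots}.
A set is independent if it can be matched to distinct slots.

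A matroid is \emph{strongly base orderable} if any two bases $B,B'$ have a bijection $\pi:B\to B'$ such that $(B\setminus X)\cup\pi(X)$ is a base for all $X\subseteq B$.
This property is preserved under restriction.
Gammoids have it, and they include all partition, laminar, and transversal matroids; see~\cite{Sch03}.

\subsection{Model}
As in~\cite{KKMS}, a \emph{feasible partition} is a partition $(I_1,\dots,I_k)$ of $E$ with $\emptyset\ne I_i\in\cI_i$ for all $i$.
We assume that one exists, so $k\le n=|E|$, and we denote the optimal value by $\OPT$.
Weights are rational.
Matroids are given by independence oracles, except in Section~\ref{sec:Ms}.
The matroids in our lower bounds are explicit.
We assume $k\ge2$, and a ratio smaller than $1$ is read as $1$.

ETH~\cite{IP01} asserts that, for some $\gamma>0$, 3-SAT with $m$ variables cannot be solved in $O(2^{\gamma m})$ time.
The randomized ETH asserts the same for bounded-error randomized algorithms.

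\subsection{Basic tools}
\begin{theorem}[\cite{Edm65}, see {\cite[Theorem~2.1]{KKMS}}]\label{thm:test}
Given $E_1,\dots,E_k\subseteq E$, one can find in polynomial time a feasible partition with $I_i\subseteq E_i$ for all $i$, or decide that there is none.
\end{theorem}
We call one application of this theorem a \emph{test}.

\begin{theorem}[Zuckerman~\cite{Zuc07}]\label{thm:ext}
For every $\delta\in(0,1)$ there is a constant $C$ with the following property.
For all large $b$, there is a polynomial-time computable map $\Ext:\{0,1\}^b\times[D]\to\{0,1\}^{\lceil\delta b/2\rceil}$ with $D\le Cb$ such that, for every $Y\subseteq\{0,1\}^b$ with $|Y|\ge2^{\delta b}$, the image of the uniform distribution on $Y\times[D]$ has statistical distance at most $1/4$ from the uniform distribution.
\end{theorem}

\begin{theorem}[Davies and McDiarmid~\cite{DM76}]\label{thm:DM}
Suppose that $E$ can be partitioned into $h$ independent sets in each of two strongly base orderable matroids.
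Then $E$ can be partitioned into $h$ sets that are independent in both.
Empty sets are allowed here.
\end{theorem}

\section{The minimum $(\sum,\max)$-value matroid partitioning problem}\label{sec:sM}
We prove the lower bound first and the matching upper bound afterwards.

\subsection{Hardness of the general case}
A \emph{labeled digraph} is an acyclic digraph $G=(V,A)$ with distinct vertices $s$ and $t$, containing an $s$--$t$ path, in which each arc has a label from $[K]\cup\{*\}$.
For an $s$--$t$ path $P$, let $\lambda(P)\subseteq[K]$ be the set of its labels other than $*$.
The first lemma expresses paths as partitions.

\begin{lemma}\label{lem:path}
From a labeled digraph one can construct, in polynomial time, $k=K+2$ partition matroids on $2|A|+k$ elements and a common weight function $w:E\to\{0,1\}$ with the following property.
Feasible partitions correspond bijectively to $s$--$t$ paths, and the partition corresponding to $P$ has $(\sum,\max)$-value between $|\lambda(P)|$ and $|\lambda(P)|+2$.
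\end{lemma}
\begin{proof}
We index the matroids by $[K]\cup\{*,0\}$.
The ground set has two elements $p_a,q_a$ for each arc $a$, and one element $d_i$ for each index $i$.
Let $w(q_a)=1$ for all $a$, and let all other weights be $0$.

Every matroid $i$ has the class $\{d_i\}$ with capacity $1$.
For $i\ne0$, its other classes are $\{p_a,q_a\}$ for the arcs $a$ labeled $i$, each with capacity $1$.
Matroid $0$ has, for each vertex $v$, the class
\[
 C_v=\{q_a\mid a\text{ leaves }v\}\cup\{p_a\mid a\text{ enters }v\}
\]
with capacity $\deg^+(v)-\beta(v)$.
Here $\beta(s)=1$, $\beta(t)=-1$, and $\beta(v)=0$ otherwise.

The capacities of all classes of all matroids sum to $2|A|+k=|E|$.
Hence a feasible partition fills every class to capacity.
In particular $d_i\in I_i$, and for each arc $a$ one of $p_a,q_a$ goes to the matroid of its label and the other goes to $I_0$.
Such a partition is determined by $F=\{a\mid q_a\notin I_0\}$, and
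\[
 |I_0\cap C_v|=\deg^+(v)-\deg_F^+(v)+\deg_F^-(v).
\]
It is therefore feasible if and only if $\deg_F^+(v)-\deg_F^-(v)=\beta(v)$ for all $v$.
Since $G$ is acyclic, this says that $F$ is an $s$--$t$ path.
For $i\in[K]$, the set $I_i$ contains an element of weight $1$ exactly when $i\in\lambda(F)$.
The sets $I_*$ and $I_0$ contribute at most $2$ in total.
\end{proof}

\begin{lemma}\label{lem:identical}
The instance of Lemma~\ref{lem:path} can be transformed in polynomial time into an instance with $k$ identical transversal matroids on $k|E|$ elements that has the same minimum $(\sum,\max)$-value.
\end{lemma}
\begin{proof}
For each $i$, create a set $\Omega_i$ of slots, one for each unit of capacity of each class of matroid $i$.
Join each $e\in E$ to the slots of all classes containing it.
There are $|E|$ slots in total.
For each $i$ and each slot $\omega\notin\Omega_i$, add an element $f_{i,\omega}$ joined only to $\omega$.
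The common matroid is the transversal matroid of this graph.
Set $w_i=w$ on $E$, $w_i(f_{i,\omega})=0$, and $w_i(f_{j,\omega})=k^2$ for $j\ne i$.

In a partition of value less than $k^2$, the set $I_i$ contains all elements $f_{i,\omega}$ and no other new elements.
These occupy all slots outside $\Omega_i$.
Thus $I_i$ is independent if and only if $I_i\cap E\in\cI_i$, and $d_i$ must belong to $I_i$.
So the feasible partitions of value less than $k^2$ correspond to the original ones, with the same values.
The original values are at most $k<k^2$.
\end{proof}

The next lemma is the core of the reduction.
Let $\varphi$ be a 3-CNF formula whose $m=Bb$ variables are divided into $B$ blocks of size $b$, where $b\ge2$.
We identify the assignments of a block with the integers in $X=\{0,\dots,2^b-1\}$.

\begin{lemma}\label{lem:fingerprint}
Let $\Gamma(j,x)\subseteq[K]$ be given for $j\in[B]$ and $x\in X$.
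Let $1\le L<2^b$ be an integer and put $N=bBL^2$.
There is a labeled digraph with at most $\poly(m)\cdot K\cdot2^{3b}\cdot N^{2B+1}$ arcs, constructible in time polynomial in this bound, with the following properties.
\begin{enumerate}
\item[(a)] If $(x_1,\dots,x_B)$ satisfies $\varphi$, then some $s$--$t$ path $P$ has $\lambda(P)\subseteq\bigcup_j\Gamma(j,x_j)$.
\item[(b)] If some $s$--$t$ path $P$ satisfies $|\{x\mid\Gamma(j,x)\subseteq\lambda(P)\}|\le L$ for every $j\in[B]$, then $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of the first $N$ primes, all of which are at most $N^2$.
For a clause $Z$, let $J(Z)$ be the set of the at most three blocks that it involves.
We build two-terminal digraphs by series and parallel composition.
An empty parallel composition has two terminals and no arcs.
\begin{enumerate}
\item Let $p\in\Pi$, $h\in\{0,\dots,p-1\}^B$, and a clause $Z$ be given.
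Consider all tuples $(x_j)_{j\in J(Z)}$ that satisfy $Z$ and have $x_j\equiv h_j\pmod p$ for all $j\in J(Z)$.
For each such tuple, take a path with one arc labeled $*$ and one arc for each label in $\bigcup_{j\in J(Z)}\Gamma(j,x_j)$.
Let $G(p,h,Z)$ be the parallel composition of these paths.
\item Let $G(p,h)$ be the series composition of $G(p,h,Z)$ over all clauses $Z$.
\item Let $G(p)$ be the parallel composition of $G(p,h)$ over all $h$.
\item Take the series composition of $G(p)$ over all $p\in\Pi$.
In parallel to it, add one \emph{reserve path} carrying all $K$ labels.
\end{enumerate}
The bound on the number of arcs is immediate.

For (a), traverse each $G(p)$ through $h=(x_1\bmod p,\dots,x_B\bmod p)$, and use the tuple $(x_j)_{j\in J(Z)}$ for each clause $Z$.

For (b), let $X_j=\{x\mid\Gamma(j,x)\subseteq\lambda(P)\}$.
Since $|X_j|\le L<2^b$, the path $P$ is not the reserve path.
There are fewer than $BL^2$ triples $(j,x,x')$ with $x,x'\in X_j$ and $x<x'$.
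Each difference $x'-x$ has fewer than $b$ prime divisors.
Hence some $p\in\Pi$ divides none of these differences, and reduction modulo $p$ is injective on every $X_j$.

The path $P$ crosses $G(p)$ through one subgraph $G(p,h)$.
For each clause $Z$, it selects a tuple $(x_j^Z)_{j\in J(Z)}$ that satisfies $Z$.
All labels of this tuple occur on $P$, so $x_j^Z\in X_j$.
Moreover $x_j^Z\equiv h_j\pmod p$.
By injectivity, $x_j^Z$ does not depend on $Z$.
The selected tuples thus agree with a single assignment, which satisfies $\varphi$.
\end{proof}

\begin{theorem}\label{thm:hard}
Assume ETH.
For every $c\ge1$ there is $\varepsilon>0$ such that no $O(n^c)$-time algorithm for the minimum $(\sum,\max)$-value matroid partitioning problem has ratio $\varepsilon k/\log k$ for all sufficiently large $k$.
In particular, no polynomial-time algorithm has ratio $o(k/\log k)$.
This holds in each of the following cases:
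\begin{enumerate}
\item[(i)] the matroids are partition matroids, and the weights are identical with values in $\{0,1\}$;
\item[(ii)] the matroids are identical transversal matroids.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix an integer $B\ge4$, to be chosen at the end.
Let $\varphi$ be a 3-CNF formula.
By adding variables, we may assume that it has $m=Bb$ variables.
We may also assume that $b$ is large.
Take $\Ext$, $D$, and $C$ from Theorem~\ref{thm:ext} with $\delta=1/B$.
Identify the range of $\Ext$ with $[K]$, where $K=2^{\lceil b/(2B)\rceil}$, and set
\[
 \Gamma(j,x)=\{\Ext(x,y)\mid y\in[D]\},\qquad L=\lceil2^{b/B}\rceil .
\]
Apply Lemmas~\ref{lem:fingerprint} and~\ref{lem:path}, followed by Lemma~\ref{lem:identical} in case (ii).
Since $B$ is fixed, we have $N^{2B+1}\le\poly(b)\,2^{4b+2b/B}$.
The resulting instance therefore has $k=K+2$ and
\[
 n\le\poly(b)\cdot K^2\cdot 2^{3b}\cdot2^{4b+2b/B}\le\poly(b)\cdot2^{7b+3b/B}\le2^{8b}.
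\]

\begin{claim}\label{claim:gap}
If $\varphi$ is satisfiable, then $\OPT\le(2B^2C+2)\log k$.
Otherwise $\OPT>K/2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:gap}]
If $\varphi$ is satisfiable, then Lemma~\ref{lem:fingerprint}(a) gives $\OPT\le BD+2$.
The first bound follows from $D\le Cb$ and $b\le2B\log K$.

Now suppose that $\OPT\le K/2$.
Then some path $P$ has $|\lambda(P)|\le K/2$.
Let $Y=\{x\mid\Gamma(j,x)\subseteq\lambda(P)\}$, which does not depend on $j$.
The map $\Ext$ sends $Y\times[D]$ into $\lambda(P)$.
If $Y\neq\emptyset$, the resulting distribution is thus at distance at least $1/2$ from the uniform one.
Theorem~\ref{thm:ext} gives $|Y|<2^{b/B}\le L$, and $\varphi$ is satisfiable by Lemma~\ref{lem:fingerprint}(b).
\end{proof}

Let $\varepsilon=1/(8B^2C+8)$, and suppose that an $O(n^c)$-time algorithm has ratio $\varepsilon k/\log k$ for large $k$.
If $\varphi$ is satisfiable, its output has value at most $\varepsilon k(2B^2C+2)=k/4\le K/2$.
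Otherwise the value exceeds $K/2$.
So we can decide $\varphi$ in time $2^{\kappa cb}=2^{\kappa cm/B}$ for large $m$, including the construction and the simulation of the oracles, where $\kappa$ is an absolute constant.
Choosing $B>\kappa c/\gamma$ contradicts ETH.
\end{proof}

\subsection{Algorithm for the general case}
The algorithm of~\cite{KKMS} guesses the largest few of the values $\max_{e\in I_i}w_i(e)$, at a cost polynomial in $n$ for each.
We instead guess one rounded value for each of $g$ fixed groups of indices, at a constant cost per group on average.
The procedure is given in Algorithm~\ref{alg:sM}.

\begin{algorithm}[htb]
\caption{$8k/g$-approximation for the $(\sum,\max)$ problem}\label{alg:sM}
divide $[k]$ into nonempty groups $G_1,\dots,G_g$ of size at most $\lceil k/g\rceil$\;
\ForEach{$\Lambda\in\{\ell\,w_i(e)\mid\ell\in[g],\ i\in[k],\ e\in E\}$}{
 \ForEach{$a\in\mathbb{Z}_+^g$ with $\sum_ja_j\le g$}{
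  test with $E_i=\{e\mid w_i(e)\le(a_j+1)\Lambda/g\}$ for all $j\in[g]$ and $i\in G_j$\;
 }
}
\Return a partition of minimum value among those found\;
\end{algorithm}

\begin{theorem}\label{thm:alg}
For every $g\in[k]$, Algorithm~\ref{alg:sM} has ratio $8k/g$ and performs at most $gkn\,4^g$ tests.
Consequently, for every fixed $\varepsilon>0$, the minimum $(\sum,\max)$-value matroid partitioning problem has a polynomial-time $\varepsilon k/\log k$-approximation algorithm.
\end{theorem}
\begin{proof}
The number of vectors $a$ is $\binom{2g}{g}\le4^g$, which bounds the number of tests.
Let $(I_1^*,\dots,I_k^*)$ be optimal, and put
\[
 U_j=\max_{i\in G_j}\max_{e\in I_i^*}w_i(e),\qquad U=\sum_jU_j\le\OPT,\qquad W=\max_jU_j .
\]
If $W=0$, the choice $\Lambda=0$ yields a partition of value $0$.
Otherwise, let $\Lambda$ be the least multiple of $W$ that is at least $U$.
As $W\le U\le gW$, the algorithm considers this $\Lambda$, and $\Lambda\le2U$.
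The numbers $a_j=\lfloor gU_j/\Lambda\rfloor$ sum to at most $g$ and satisfy $(a_j+1)\Lambda/g\ge U_j$.
The corresponding test therefore succeeds, and it returns a partition of value at most
\[
 \left\lceil\frac kg\right\rceil\sum_j\frac{(a_j+1)\Lambda}{g}\le\frac{2k}{g}\cdot2\Lambda\le\frac{8k}{g}\OPT .
\]

For the second statement, take $g=\lceil(8/\varepsilon)\log k\rceil$, so that $4^g\le4k^{16/\varepsilon}$.
If $g>k$, then $k$ is bounded in terms of $\varepsilon$.
In that case we solve the problem exactly by testing all $n^k$ choices of the maximum weights.
\end{proof}

\section{The maximum $(\sum,\min)$-value matroid partitioning problem}\label{sec:sm}
In this section we show that the maximization problem has the same threshold.
Now a path gains from the labels that it avoids, so we apply Lemma~\ref{lem:fingerprint} with dense random label sets.

\begin{theorem}\label{thm:maxhard}
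Assume the randomized ETH.
For every $c\ge1$ there is $\varepsilon>0$ such that no $O(n^c)$-time algorithm for the maximum $(\sum,\min)$-value matroid partitioning problem has ratio $\varepsilon k/\log k$ for all sufficiently large $k$.
This holds even for partition matroids with identical $0/1$ weights.
\end{theorem}
\begin{proof}
Let $\varphi$ have $m=Bb$ variables, with $B$ fixed and $b$ large.
Set $K=2^b$ and $L=3b$.
Put each label into each set $\Gamma(j,x)$ independently with probability $1/2$.
Apply Lemmas~\ref{lem:fingerprint} and~\ref{lem:path}, and replace $w$ by $1-w$.
Then $n\le\poly(b)\,2^{4b}$.
The partition corresponding to a path $P$ has $(\sum,\min)$-value between $K-|\lambda(P)|$ and $K-|\lambda(P)|+2$.

Suppose that $\varphi$ has a satisfying assignment $(x_1,\dots,x_B)$.
The number of labels outside $\bigcup_j\Gamma(j,x_j)$ is binomial with mean $K/2^B$.
By Lemma~\ref{lem:fingerprint}(a) and Chebyshev's inequality, $\OPT\ge K/2^{B+1}$ with probability $1-o(1)$.

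Suppose that $\varphi$ is unsatisfiable.
Consider the event that, for some $j$, some set of $2b$ labels is disjoint from $\Gamma(j,x)$ for $L$ different values of $x$.
Its probability is at most
\[
 B\cdot K^{2b}\cdot2^{bL}\cdot2^{-2bL}=B\,2^{-b^2}.
\]
Outside this event, a path that avoids $2b$ labels would satisfy the hypothesis of Lemma~\ref{lem:fingerprint}(b).
Hence no such path exists, and $\OPT<2b+2$.

Take $\varepsilon=2^{-B-4}$.
Since $k\le2K$ and $\log k\ge b$, an algorithm with ratio $\varepsilon k/\log k$ returns value at least $4b\ge2b+2$ whenever $\OPT\ge K/2^{B+1}$.
It therefore decides $\varphi$ with error probability $o(1)$.
The total time is $2^{O(cm/B)}$ with an absolute constant in the exponent, which is a contradiction for large $B$.
\end{proof}

\begin{theorem}\label{thm:maxalg}
For every $g\in[k]$, the maximum $(\sum,\min)$-value matroid partitioning problem can be approximated within $4k/g$ by $32^g\poly(n)$ tests.
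Consequently, it has a polynomial-time $\varepsilon k/\log k$-approximation algorithm for every fixed $\varepsilon>0$.
\end{theorem}
\begin{proof}
We may assume $\OPT>0$.
Let $v_i$ be the minimum weight in the $i$th set of an optimal partition.
Divide $[k]$ into $\lceil k/g\rceil\le2k/g$ groups of size at most $g$.
Some group $G$ has $U=\sum_{i\in G}v_i\ge g\,\OPT/(2k)$.

As in Theorem~\ref{thm:alg}, one of the $gkn$ numbers $\Lambda=\ell\,w_i(e)$ with $\ell\in[g]$ satisfies $U\le\Lambda\le2U$.
Put $\eta=\Lambda/(4g)$ and $a_i=\lfloor v_i/\eta\rfloor$ for $i\in G$.
Then $\sum_{i\in G}a_i\le4g$, so there are at most $\binom{5g}{g}\le32^g$ candidates for $a$.

We enumerate $G$, $\Lambda$, and $a$.
Each time we test with $E_i=\{e\mid w_i(e)\ge a_i\eta\}$ for $i\in G$ and $E_i=E$ otherwise.
For the correct choice, the test succeeds and returns value at least $U-g\eta\ge U/2\ge g\,\OPT/(4k)$.
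The second statement follows with $g=\lceil(4/\varepsilon)\log k\rceil$, bounded $k$ being treated exactly as before.
\end{proof}

\section{The minimum $(\max,\sum)$-value matroid partitioning problem}\label{sec:Ms}
In this section, matroids are given by matrices over a common field, either $\mathbb{Q}$ or a finite field.
Such a matrix can be computed in randomized polynomial time for a gammoid given by its digraph~\cite{Mar09}.
We call the indices $i$ \emph{machines}, and the distinct pairs $(\cI_i,w_i)$ their \emph{types}.
Each randomized procedure below may fail with probability exponentially small in the input size.

\subsection{Exact totals}
An \emph{assignment} is a map $\sigma:E\to[k]$ with $\sigma^{-1}(i)\in\cI_i$ for all $i$.
These sets may be empty.
The next lemma is a form of the exact matroid intersection algorithm of~\cite{CGM92}, and we include its short proof.

\begin{lemma}\label{lem:exact}
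Fix $d$, and let $a(e,i)\in\{0,\dots,Q\}^d$ be given for $e\in E$ and $i\in[k]$.
In randomized time polynomial in $Q$ and the input size, one can list all vectors $\sum_ea(e,\sigma(e))$ attained by assignments $\sigma$, and find an assignment attaining any listed vector.
\end{lemma}
\begin{proof}
Read $a(e,i)$ as the digits of an integer $\alpha(e,i)$ in base $nQ+1$.
Sums of $n$ such integers involve no carries.
Let the $i$th matrix have $r_i$ rows, and let $R=\sum_ir_i$.
Let $\rho(e,i)$ be the row vector of length $R$ that has the vector representing $e$ in its $i$th block and zeros elsewhere.

Let $H$ be the $n\times R$ matrix whose row $e$ is $\sum_iz_{e,i}\,y^{\alpha(e,i)}\rho(e,i)$, where $y$ and the $z_{e,i}$ are indeterminates.
Let $Y$ be an $R\times n$ matrix of further indeterminates.
By multilinearity,
\[
 \det(HY)=\sum_{\sigma:E\to[k]}\Bigl(\prod_ez_{e,\sigma(e)}\Bigr)\,y^{\sum_e\alpha(e,\sigma(e))}\det(H_\sigma Y),
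\]
where $H_\sigma$ has rows $\rho(e,\sigma(e))$.
The polynomial $\det(H_\sigma Y)$ is nonzero exactly when these rows are linearly independent, that is, when $\sigma$ is an assignment.
Different maps $\sigma$ have different $z$-monomials.
Hence the coefficient of $y^\alpha$ is nonzero if and only if some assignment has total $\alpha$.

Each coefficient has degree at most $2n$ in $z$ and $Y$, and the degree in $y$ is less than $(nQ+1)^d$.
We substitute random values for $z$ and $Y$ from an exponentially large set, extending the field if necessary, and interpolate in $y$.
By the Schwartz--Zippel lemma, this identifies the nonzero coefficients.
To find an assignment, we process the elements in turn.
For each $e$ we set all but one of the $z_{e,i}$ to zero in such a way that the desired coefficient stays nonzero.
\end{proof}

\subsection{PTAS for strongly base orderable matroids}
We next show that the totals over a group of identical machines can be shared evenly.

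\begin{lemma}\label{lem:split}
Fix $q$.
Let $J$ be a union of $h$ independent sets of a linear strongly base orderable matroid.
Let $J$ be partitioned into $A_1,\dots,A_q$ and $S$, where $|A_c|=hp_c$ for integers $p_c\ge0$, and let $u:S\to\{0,\dots,n\}$.
In randomized polynomial time one can partition $J$ into $h$ independent sets $I$, possibly empty, each satisfying
\[
 |I\cap A_c|=p_c\quad(c\in[q])\qquad\text{and}\qquad u(I\cap S)\le u(S)/h+n .
\]
\end{lemma}
\begin{proof}
We first show that such a partition exists.
Cut each $A_c$ into $p_c$ blocks of size $h$.
Sort $S$ by nonincreasing $u$ and cut it into consecutive blocks of size $h$, the last one possibly shorter, as in~\cite{ST93}.
Consider the partition matroid on $J$ whose classes are the blocks, with unit capacities.
In it, too, $J$ is a union of $h$ independent sets.

Theorem~\ref{thm:DM} gives a partition of $J$ into $h$ independent sets, each meeting every block at most once.
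Each set $I$ then meets every block of size $h$ exactly once, so $|I\cap A_c|=p_c$.
Its element in the first block of $S$ has $u$-value at most $n$.
Its element in any later block has $u$-value at most the average over the preceding block.
Thus $u(I\cap S)\le n+u(S)/h$.

In this partition, a set $I$ maximizing $u(I\cap S)$ also satisfies $u(I\cap S)\ge u(S)/h$.
We apply Lemma~\ref{lem:exact} to $h$ copies of the matroid restricted to $J$, recording the $q+1$ totals of the first copy only.
This finds an independent set $I$ such that
\begin{itemize}
\item $|I\cap A_c|=p_c$ for all $c$,
\item $u(S)/h\le u(I\cap S)\le u(S)/h+n$, and
\item $J\setminus I$ is a union of $h-1$ independent sets.
\end{itemize}
If $h>1$, then $J\setminus I$ satisfies the hypotheses with $h-1$ in place of $h$, and $u(S\setminus I)/(h-1)\le u(S)/h$.
We finish by induction.
\end{proof}

\begin{theorem}\label{thm:ptas}
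For any fixed number of machine types, the minimum $(\max,\sum)$-value matroid partitioning problem with linear strongly base orderable matroids has a randomized PTAS.
\end{theorem}
\begin{proof}
Let $1/\varepsilon$ be a positive integer.
One test detects whether $\OPT=0$, so we assume $\OPT>0$.
If $W$ is the largest weight used by an optimal partition, then $W\le\OPT\le nW$.
Hence polynomially many candidates include a number $T$ with $\OPT\le T\le(1+\varepsilon)\OPT$.
We scale the weights so that $T=1$.
We make $e$ a loop of matroid $i$ whenever $w_i(e)>1$.
This keeps the optimal partition feasible, and it preserves linearity and strong base orderability.

We round as in~\cite{HS87}, separately for each type.
For machine $i$, a non-loop $e$ is \emph{large} if $w_i(e)>\varepsilon$, and its \emph{class} is then $c=\lfloor w_i(e)/\varepsilon^2\rfloor\in[1/\varepsilon,1/\varepsilon^2]$.
Otherwise $e$ is \emph{small}, and we put $u(e)=\lfloor nw_i(e)/\varepsilon\rfloor\le n$.
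Let $I\in\cI_i$ have $p_c$ elements of class $c$, and let $u(I)$ be the sum of $u$ over its small elements.
Its rounded weight
\[
 \widetilde w_i(I)=\varepsilon^2\sum_cc\,p_c+\frac{\varepsilon}{n}\,u(I)
\]
satisfies
\begin{equation}\label{eq:round}
 \widetilde w_i(I)\le\sum_{e\in I}w_i(e)\le(1+\varepsilon)\widetilde w_i(I)+\varepsilon .
\end{equation}

A \emph{pattern} is a machine type together with a vector $p$ of nonnegative integers such that $\varepsilon^2\sum_cc\,p_c\le1$.
The number of patterns is bounded by a constant.
In an optimal partition, every machine has a pattern.
We guess how many machines have each pattern, among polynomially many possibilities.
Since machines of one type are interchangeable, we may then distribute the patterns over the machines of each type arbitrarily.
The machines with the same pattern form a \emph{group}.

Given an assignment, consider a group of $h$ machines with vector $p$, and let $J$ be the set of elements assigned to it.
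We call the assignment \emph{adequate} if every group satisfies
\begin{enumerate}
\item[(1)] $|J|\ge h$;
\item[(2)] $J$ has exactly $hp_c$ elements of class $c$, for every $c$;
\item[(3)] $\frac{\varepsilon}{n}\,u(J)\le h\bigl(1-\varepsilon^2\sum_cc\,p_c\bigr)$.
\end{enumerate}
For the correct guesses, an optimal partition is adequate by~\eqref{eq:round}.
Adequacy depends on constantly many totals, to each of which an element contributes at most $n$.
Thus Lemma~\ref{lem:exact} finds an adequate assignment.

We now repartition each group by Lemma~\ref{lem:split}.
By (2) and (3), every machine then has rounded weight at most $1+\varepsilon$.
By~\eqref{eq:round}, its true weight is at most $(1+\varepsilon)^2+\varepsilon\le1+4\varepsilon$.

Finally, suppose that a machine is empty.
By (1), another machine of its group has at least two elements, and we move one of them to the empty machine.
A single non-loop has weight at most $1$, so the bound is preserved.
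Repeating this gives a feasible partition.
The best partition over all guesses has value at most $(1+4\varepsilon)(1+\varepsilon)\OPT$.
\end{proof}

Lemma~\ref{lem:split} fails for graphic matroids, for every $h\ge2$, by a variant of the well-known $K_4$ example.
Take a triangle on $\{1,2,3\}$, and join a fourth vertex to each of its vertices by $h-1$ parallel edges.
This graph is a union of $h$ spanning trees.
Let $A_c$ consist of the edges from the fourth vertex to $c$, together with the triangle edge opposite to $c$.
A spanning tree with one edge from each $A_c$ contains zero or two triangle edges.
Hence no partition into such trees exists.
Extending Theorem~\ref{thm:ptas} to all matroids would have to deal with parity obstructions of this kind, and we leave it open.

\end{document}
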